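# Porous-media flow with dynamic capillary pressure: existence for all exponents, uniqueness, and a sharp separation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milišić proved the existence of weak solutions of the degenerate pseudoparabolic equation $\partial_tS=\operatorname{div}(a(S)\nabla(\partial_t\beta(S)-P_c(S)))$ in dimension $n\le3$, under restrictive inequalities between the degeneracy exponents. We remove these restrictions and allow general coefficients in every dimension. For zero Neumann flux we prove three further results. Weak solutions are unique if the initial saturation stays away from $0$ and $1$. Under a moment condition, which holds in the whole range of Milišić's theorem, every weak solution leaves the values $0$ and $1$ instantly. The main exponent in this condition cannot be lowered.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain. Write $\partial\Omega=\Gamma_D\cup\Gamma_N$ disjointly, with $\Gamma_D$ closed and of positive surface measure. For arbitrary $T>0$ put $Q=\Omega\times(0,T)$, and let $V=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$. We set $\pi=-P_c$, normalized by $\pi(1/2)=0$, and $\beta(s)=\int_0^s\tau$. The problem is
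$$
\begin{gathered}
\partial_tS=\operatorname{div}(a(S)\nabla w),\qquad w=\partial_t\beta(S)+\pi(S)\quad\text{in }Q,\\
S=S_D\text{ on }\Gamma_D,\qquad -a(S)\nabla w\cdot\mathbf n=R_0\,\sigma(S)\text{ on }\Gamma_N,\qquad S(0)=S_{\rm in}.
\end{gathered}\tag{1}
$$
We call a function *separated* if it takes values in a compact subset of $(0,1)$.

### 1.1. Previous results

To my knowledge, the best existence theorem for (1) is that of Milišić [8]. It concerns the coefficients
$$
a=\frac{s^\mu(1-s)^\lambda}{s^\mu+(1-s)^\lambda},\qquad \frac\tau a=\frac1{s^{\gamma}}+\frac{\tau_M}{(1-s)^{\lambda}},\qquad \pi'\asymp \frac1{s^{\beta_1}}+\frac1{(1-s)^{\beta_2}},\tag{2}
$$
with $0<\beta_1\le\gamma<\mu$, $0<\beta_2\le\lambda$ and $\tau_M>1$. It assumes finite entropy in the form
$$
\gamma,\lambda>2,\qquad S_{\rm in}^{2-\gamma}+(1-S_{\rm in})^{2-\lambda}\in L^1(\Omega).\tag{3}
$$
It also requires $n\le3$ and
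$$
\begin{aligned}
&\beta_1,\beta_2>5,\quad \mu<\tfrac56\gamma+\tfrac12\beta_1-\tfrac53,\quad \lambda<3\beta_2-10&&\text{if }n=3,\\
&\beta_1,\beta_2>4,\quad \mu<\gamma+\tfrac12\beta_1-2&&\text{if }n\le2.
\end{aligned}\tag{4}
$$
Thus quadratic, cubic and quartic mobilities are all excluded.

The method comes from Mikelić [7], who treated constant $\tau$. Cancès, Choquet, Fan and Pop [1] treated a doubly degenerate equation with constant $\tau$. Cao and Pop [3] treated the two-phase system with strictly positive $\tau$, again under relations between exponents. Extensions to other models are in [4, 12].

Uniqueness is known for nondegenerate coefficients under additional regularity assumptions [2, 12]. Maximum principles for related hysteresis models appear in [9, 13]. The recent paper [6] proves separation and uniqueness for a finite-volume scheme, with mesh-dependent constants. I know of no earlier result on instantaneous separation for (1).

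### 1.2. Assumptions and weak solutions

Throughout we assume (A1)–(A3).

- **(A1)** $a,\tau\in C[0,1]\cap C^1(0,1)$ and $\pi\in C^1(0,1)$. The functions $a,\tau,\pi'$ are positive on $(0,1)$, and $a(0)=a(1)=0$.
- **(A2)** $S_D\in C^1([0,T];H^1(\Omega))$ is separated. The functions $\partial_tS_D$, $R_0$, $\partial_tR_0$ are bounded, and $\sigma\in C_c^1(0,1)$.
- **(A3)** $0\le S_{\rm in}\le1$ and $\beta(S_{\rm in})-\beta(S_D(0))\in V$.

These hold in the setting of [8]. The compatibility condition in (A3) is implicit there, since it is forced by the Dirichlet condition and the bound $\beta(S)\in L^\infty(0,T;H^1)$.

Define $\mathcal E:[0,1]\to[0,\infty]$ by $\mathcal E''=\tau/a+\pi'$ and $\mathcal E(1/2)=\mathcal E'(1/2)=0$. Put $\ell=\beta(1)$, $I=(0,\ell)$, and
$$
b=\beta^{-1},\qquad A=a\circ b,\qquad f=\pi\circ b,\qquad c=b'=1/(\tau\circ b).
$$
Note that $\inf c>0$. We also write $u_0=\beta(S_{\rm in})$, $u_D=\beta(S_D)$ and $w_D=\partial_tu_D+f(u_D)$. Then $u_D\in W^{1,\infty}(0,T;H^1)$ and $w_D\in L^\infty(Q)\cap L^\infty(0,T;H^1)$.

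**Definition.** Given $S:Q\to[0,1]$, put $u=\beta(S)$, $\mathcal P=\{0<S<1\}$, and $w=u_t+f(u)$ on $\mathcal P$. We call $S$ a *weak solution* if the following hold.

1. $u\in H^1(Q)\cap L^\infty(0,T;H^1)$, $u-u_D\in L^2(0,T;V)$, and $u(0)=u_0$.
2. There is a measurable vector field, denoted $\nabla w$ and equal to zero off $\mathcal P$, such that
$$
\iint_{\mathcal P}c(u)u_t^2+f'(u)|\nabla u|^2+A(u)|\nabla w|^2<\infty,\tag{5}
$$
$$
\nabla(\chi(u)w)=\chi(u)\nabla w+w\nabla\chi(u)\quad\text{in }\mathcal D'(Q)\text{ for all }\chi\in C^1_c(I).\tag{6}
$$
3. For all $\varphi\in H^1(0,T;V)$ with $\varphi(T)=0$,
$$
\iint_Q\big(-S\varphi_t+a(S)\nabla w\cdot\nabla\varphi\big)+\int_0^T\!\!\int_{\Gamma_N}R_0\sigma(S)\varphi=\int_\Omega S_{\rm in}\varphi(0).\tag{7}
$$

Identity (6) determines $\nabla w$ uniquely. The solutions constructed in [8] satisfy this definition, by the a priori estimates proved there. Conversely, Section 7 shows that under (2)–(3) our solutions satisfy the weak formulation of [8].

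### 1.3. New results

**Theorem 1 (existence).** *Let $n\ge1$. If $\mathcal E(S_{\rm in})\in L^1(\Omega)$, then (1) has a weak solution with $\mathcal E(S)\in L^\infty(0,T;L^1(\Omega))$.*

The remaining theorems assume

- **(K)** $R_0=0$, and $\sqrt{\tau(\tau+\pi')/a}$ is nonintegrable both at $0$ and at $1$.

For the coefficients (2), nonintegrability holds if $\gamma+\beta_1\ge2$ and $\lambda+\beta_2\ge2$. In particular it holds under (3).

**Theorem 2 (uniqueness).** *Assume (K). Let $0<s_-\le\frac12\le s_+<1$, and suppose that $\pi(S_{\rm in})$ and $w_D$ take values in $[\pi(s_-),\pi(s_+)]$. Then there is exactly one weak solution, and $\pi(S)$ and $w$ take values in the same interval. Two such solutions with the same boundary data satisfy*
$$
\|S_1-S_2\|_{L^\infty(0,T;L^2)}+\|w_1-w_2\|_{L^\infty(0,T;H^1)}\le C\|u_1(0)-u_2(0)\|_{H^1}.
$$

The hypothesis on $\pi(S_{\rm in})$ and $w_D$ holds for every separated $S_{\rm in}$ if $\pi$ maps onto $\mathbb R$, or if $S_D$ is independent of time.

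For data that touch $0$ or $1$ we assume power laws. Put $d_0(s)=s$ and $d_1(s)=1-s$.

- **(PL)** Near each endpoint $i\in\{0,1\}$ we have $a\asymp d_i^{\mu_i}$, $\tau\asymp d_i^{\theta_i}$ and $\pi'\asymp d_i^{-\nu_i}$, where $\mu_i>0$, $\theta_i\ge0$ and $\nu_i>1$.

**Theorem 3 (instantaneous separation).** *Assume (K) and (PL). Suppose that $d_i(S_{\rm in})^{-p_i}\in L^1(\Omega)$ for $i=0,1$, where $p_i>0$ and*
$$
p_i>\tfrac n2(\mu_i-\nu_i),\qquad p_i\ge\mu_i-\theta_i-\nu_i.\tag{8}
$$
*Then for every weak solution and every $t_0>0$, $S$ is separated and $w$ is bounded on $\Omega\times(t_0,T)$. For such data, a weak solution exists if and only if $\mathcal E(S_{\rm in})\in L^1(\Omega)$.*

**Theorem 4 (waiting time).** *Assume (K), (PL), $n\ge2$ and $\mu_0>\nu_0$. Let $\Omega$ be the unit ball, $\Gamma_N=\emptyset$, $S_D=\frac14$, and $S_{\rm in}=\frac14|x|^\alpha$ with $\alpha>2/(\mu_0-\nu_0)$. If $\mathcal E(S_{\rm in})\in L^1(\Omega)$, then there are $t_*>0$ and a weak solution with*
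$$
\tfrac13S_{\rm in}\le S\le3S_{\rm in}\quad\text{on }\Omega\times(0,t_*).
$$

**Corollary 5 (the model of [8]).** *Assume (2) and (3).*

*(a) The existence theorem of [8] holds in every dimension and without (4). When (4) holds, our solution also has the regularity $\nabla\partial_t\beta(S)\in L^m(Q)$, for some $m>1$, obtained in [8].*

*(b) If $R_0=0$, $\beta_1,\beta_2\ge1$ and $S_{\rm in}$ is separated, the weak solution is unique.*

*(c) If $R_0=0$, $\beta_1,\beta_2\ge2$ and*
$$
\gamma-2>\tfrac n2(\mu-\beta_1),\qquad \lambda-2>\tfrac n2(\lambda-\beta_2),\tag{9}
$$
*then every weak solution separates instantly. Condition (4) implies (9).*

*(d) If $n\ge2$, $\beta_1,\beta_2>1$ and one of the inequalities in (9) is strictly reversed, then instantaneous separation fails for some data satisfying (3).*

Theorem 1 also covers $\gamma\le2$ or $\lambda\le2$. If $\gamma,\lambda<2$, its entropy condition is automatic. We do not settle uniqueness for data touching $0$ or $1$, equality in (9), or Theorems 2 and 3 for $R_0\ne0$.

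The entropy estimate below is that of [7, 8]. In [8], condition (4) is used to make $1/a(S)$ integrable, in order to identify the limit flux. We identify the flux by truncating the pressure, which needs no such integrability; a related compensated compactness approach is used in [1]. The entropies of Section 3 go back to Novick-Cohen and Pego [10] and Plotnikov [11].

## 2. Proof of Theorem 1

**Step 1. Regularization.** Let $r_*=\beta(1/2)$. Extend $A$ and $\hat\sigma=\sigma\circ b$ to $\mathbb R$ by zero, and extend $\tau\circ b$ by its endpoint values. Choose $\eta_\varepsilon\in C_c(I)$ with $0\le\eta_\varepsilon\le1$ and $\eta_\varepsilon=1$ on $[\varepsilon,\ell-\varepsilon]$. Set
$$
A_\varepsilon=\max(A,\varepsilon^2),\qquad c_\varepsilon=\frac1{\max(\tau\circ b,\varepsilon)},\qquad f_\varepsilon(r)=\int_{r_*}^r\eta_\varepsilon f',
$$
$$
b_\varepsilon(r)=\frac12+\int_{r_*}^rc_\varepsilon,\qquad h_\varepsilon(r)=\int_{r_*}^r\frac1{A_\varepsilon},\qquad E_\varepsilon(r)=\int_{r_*}^rc_\varepsilon(h_\varepsilon+f_\varepsilon).
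$$
On each compact subset of $I$ and for small $\varepsilon$, the functions $A_\varepsilon,c_\varepsilon,f_\varepsilon,E_\varepsilon$ equal $A,c,f,\mathcal E\circ b$. On $[0,\ell]$ we have $0\le E_\varepsilon\le\mathcal E\circ b$, and $b_\varepsilon\to b$ uniformly.

Let $\bar r$ be the projection of $r$ onto $[0,\ell]$. Since $c_\varepsilon\le1/\varepsilon$,
$$
E_\varepsilon(r)\ge\frac{c_\varepsilon(\bar r)|r-\bar r|^2}{2\varepsilon^2}\ge\frac{|b_\varepsilon(r)-b_\varepsilon(\bar r)|^2}{2\varepsilon}.\tag{10}
$$

**Step 2. The regularized problem.** We seek $u\in u_D+H^1(0,T;V)$ with $u(0)=u_0$ such that, for a.e. $t$ and all $\varphi\in V$,
$$
\int_\Omega c_\varepsilon(u)u_t\varphi+A_\varepsilon(u)\nabla w\cdot\nabla\varphi+\int_{\Gamma_N}R_0\hat\sigma(u)\varphi=0,\qquad w=u_t+f_\varepsilon(u).\tag{11}
$$
Take increasing finite-dimensional spaces $V_N$ with dense union in $V$. Impose (11) for $\varphi\in V_N$ on $u^N=u_0+u_D-u_D(0)+v^N$, where $v^N(t)\in V_N$ and $v^N(0)=0$.

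The functions $c_\varepsilon,A_\varepsilon,f_\varepsilon'$ are bounded and continuous, and the first two have positive lower bounds. So this is a Carathéodory system of ODEs. Testing with $v_t^N$ gives
$$
\|v_t^N\|_{H^1}\le C_\varepsilon(1+\|v^N\|_{H^1}).
$$
Hence $u^N$ exists on $[0,T]$ and is bounded in $W^{1,\infty}(0,T;H^1)$. A subsequence converges weakly-star in this space, and strongly in $L^2(Q)$ and $L^2(\partial\Omega\times(0,T))$. Equation (11) is linear in the derivatives of $u$, so the limit solves (11).

**Step 3. Uniform estimate.** Fix $\eta\in C_c^1(I)$ equal to $1$ on the range of $u_D$, and set
$$
\Phi=\eta(u)\big(w_D+h_\varepsilon(u_D)\big),\qquad \varphi=w+h_\varepsilon(u)-\Phi\in V.
$$
Testing (11) with $\varphi$ gives
$$
\begin{aligned}
\frac d{dt}\int_\Omega\Big(E_\varepsilon(u)+\tfrac12|\nabla u|^2\Big)&+\int_\Omega c_\varepsilon u_t^2+f_\varepsilon'|\nabla u|^2+A_\varepsilon|\nabla w|^2\\
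&=\int_\Omega c_\varepsilon u_t\Phi+A_\varepsilon\nabla w\cdot\nabla\Phi-\int_{\Gamma_N}R_0\hat\sigma(u)\varphi .
\end{aligned}\tag{12}
$$
Because $\eta$ has compact support, for all small $\varepsilon$ we have
$$
\int_\Omega c_\varepsilon\Phi^2+A_\varepsilon|\nabla\Phi|^2\le C(1+\|\nabla u\|_2^2).
$$
Also $\hat\sigma(u)\varphi=\partial_t\Sigma(u)+O(1)$, where $\Sigma$ is a bounded primitive of $\hat\sigma$. Integration by parts in time therefore bounds the time integral of the boundary term. Young's and Gronwall's inequalities yield
$$
\sup_t\int_\Omega\big(E_\varepsilon(u)+|\nabla u|^2\big)+\iint_Qc_\varepsilon u_t^2+f_\varepsilon'|\nabla u|^2+A_\varepsilon|\nabla w|^2\le C.\tag{13}
$$
The constant is independent of small $\varepsilon$. It depends on $S_{\rm in}$ only through upper bounds for $\|u_0\|_{H^1}$ and $\int\mathcal E(S_{\rm in})$.

**Step 4. Compactness.** Denote the solutions of (11) by $u_\varepsilon,w_\varepsilon$. By (13), $u_\varepsilon$ is bounded in $H^1(Q)\cap L^\infty(0,T;H^1)$. Along a subsequence, $u_\varepsilon\to u$ weakly in $H^1(Q)$, a.e., and strongly in $C([0,T];L^2(\Omega))$ and $L^2(\partial\Omega\times(0,T))$.

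By (10), $0\le u\le\ell$ and $b_\varepsilon(u_\varepsilon)\to S:=b(u)$ in $L^2(Q)$. Since $E_\varepsilon$ is monotone on each side of $r_*$, Fatou's lemma gives the bound on $\mathcal E(S)$.

Let $Y$ be a weak $L^2$ limit of $\sqrt{A_\varepsilon(u_\varepsilon)}\nabla w_\varepsilon$, and define $\nabla w=Y/\sqrt{A(u)}$ on $\mathcal P$. Since $A(u)=0$ off $\mathcal P$,
$$
A_\varepsilon(u_\varepsilon)\nabla w_\varepsilon\rightharpoonup\sqrt{A(u)}\,Y=A(u)\nabla w .
$$
This proves (7). To obtain (5), insert a factor $\chi(u_\varepsilon)^2$ in (13), with $\chi\in C_c(I)$ and $0\le\chi\le1$, use weak lower semicontinuity, and let $\chi\uparrow1$. For every $\chi\in C_c(I)$ we also have
$$
\chi(u_\varepsilon)w_\varepsilon\rightharpoonup\chi(u)w,\qquad \chi(u_\varepsilon)\nabla w_\varepsilon\rightharpoonup\chi(u)\nabla w\qquad\text{in }L^2(Q).\tag{14}
$$

**Step 5. Proof of (6).** Fix $\chi\in C_c^1(I)$, and choose $\tilde\chi\in C_c^1(I)$ equal to $1$ near $\operatorname{supp}\chi$. For $k\in\mathbb N$ let
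$$
v_\varepsilon^k=\tilde\chi(u_\varepsilon)\max(-k,\min(w_\varepsilon,k)).
$$
For fixed $k$, this is bounded in $L^2(0,T;H^1)$ by (13). Along a diagonal subsequence it converges weakly in that space to some $v^k$. Consequently
$$
\chi(u_\varepsilon)1_{\{|w_\varepsilon|<k\}}\nabla w_\varepsilon=\chi(u_\varepsilon)\nabla v_\varepsilon^k\rightharpoonup\chi(u)\nabla v^k .
$$
On the set $\{u_\varepsilon\in\operatorname{supp}\tilde\chi\}$, both $w_\varepsilon$ and $\nabla w_\varepsilon$ are bounded in $L^2$. The part of this set where $|w_\varepsilon|\ge k$ thus has measure at most $Ck^{-2}$. By Cauchy–Schwarz, (14) and weak lower semicontinuity,
$$
\|v^k-\tilde\chi(u)w\|_{L^1(Q)}+\|\chi(u)\nabla v^k-\chi(u)\nabla w\|_{L^1(Q)}\le C/k .
$$
The $v^k$ are bounded in $L^2(Q)$ uniformly in $k$, so $v^k\rightharpoonup\tilde\chi(u)w$ in $L^2(Q)$. Letting $k\to\infty$ in the product rule
$$
\nabla(\chi(u)v^k)=\chi(u)\nabla v^k+v^k\nabla\chi(u)
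$$
gives (6). ∎

**Remark 6.** Steps 3–5 apply unchanged if the initial data vary with $\varepsilon$, provided they converge a.e. and $\|u_0\|_{H^1}+\int\mathcal E(S_{\rm in})$ stays bounded.

## 3. Entropy identities for every weak solution

If a positive continuous function $\kappa$ on $I$ is nonintegrable at both ends, there are cutoffs with
$$
\chi_j\in C_c^1(I),\quad 0\le\chi_j\le1,\quad \chi_j=1\text{ on }[1/j,\ell-1/j],\quad |\chi_j'|\le \kappa/j.\tag{15}
$$
To construct them, compose a primitive of $\kappa$ with slowly varying bump functions.

In Sections 3–6 we assume (K) and let $S$ be any weak solution. The substitution $r=\beta(s)$ shows that we may take $\kappa=\sqrt{(1+f')/A}$. By (5),
$$
\|\sqrt{A(u)}\,\nabla\chi_j(u)\|_{L^2(\Omega)}\to0\quad\text{for a.e. }t\text{ and in }L^2(0,T).\tag{16}
$$

Fix a compact interval $J$ containing $0$ and the range of $w_D$. Call $g\in C^1(\mathbb R)$ *admissible* if it is nondecreasing and vanishes on $J$. For such $g$ put $G(s)=\int_{1/2}^sg\circ\pi$ and
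$$
D_g(t)=\int_{\{0<S(t)<1\}}a(S)g'(w)|\nabla w|^2+\frac{(w-\pi(S))\,(g(w)-g(\pi(S)))}{\tau(S)} .
$$
Both terms of the integrand are nonnegative, and so is $G$.

**Lemma 7.** *For admissible $g$ and $0\le t_1<t_2\le T$,*
$$
\int_\Omega G(S(t_2))+\int_{t_1}^{t_2}D_g\,dt=\int_\Omega G(S(t_1))\quad\text{in }[0,\infty].\tag{17}
$$
*If $g'$ has compact support, then $\varphi_j=\chi_j(u)g(w)$ lies in $L^2(0,T;V)$, and for a.e. $t$*
$$
\nabla\varphi_j=\chi_j(u)g'(w)\nabla w+g(w)\nabla\chi_j(u),\qquad \int_\Omega c(u)u_t\varphi_j+A(u)\nabla w\cdot\nabla\varphi_j=0.\tag{18}
$$

*Proof.* First let $g'$ have compact support. Take $\tilde\chi\in C_c^1(I)$ equal to $1$ near $\operatorname{supp}\chi_j$ and on the range of $u_D$. By (6), $v=\tilde\chi(u)w\in L^1(0,T;W^{1,1})$.

We have $v=\partial_tX(u)+(\tilde\chi f)(u)$, where $X'=\tilde\chi$. Thus $X(u)\in W^{1,1}(0,T;W^{1,1})$. The trace commutes with $\partial_t$ on this space, so $v=w_D$ on $\Gamma_D$. Since $\varphi_j=\chi_j(u)g(v)$, the chain rule gives the formula for $\nabla\varphi_j$ and shows that $\varphi_j\in L^2(0,T;V)$.

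By (7), for a.e. $t$ and $0<\delta<T-t$,
$$
\int_\Omega\frac{S(t+\delta)-S(t)}\delta\,\varphi_j(t)=-\int_\Omega\Big(\frac1\delta\int_t^{t+\delta}a(S)\nabla w\,dt'\Big)\cdot\nabla\varphi_j(t).
$$
We have $|b(r')-b(r)|\le C_j|r'-r|$ for $r\in\operatorname{supp}\chi_j$ and all $r'\in[0,\ell]$. Hence, on $\{u\in\operatorname{supp}\chi_j\}$, the difference quotients of $S$ converge in $L^2$ to $c(u)u_t$. This proves (18).

Since $u_t=w-f(u)$,
$$
c(u)u_t\varphi_j=\partial_tG_j(S)+\chi_j(u)c(u)(w-f(u))\big(g(w)-g(f(u))\big),
$$
where $G_j(s)=\int_{1/2}^s(\chi_j\circ\beta)(g\circ\pi)$ converges uniformly to $G$. Integrate (18) over $(t_1,t_2)$. The term containing $\nabla\chi_j(u)$ tends to zero by (16). Fatou's lemma and then dominated convergence give (17).

For general $g$, apply this to $g_m(r)=\int_0^r\omega_mg'$, where $\omega_m\in C_c(\mathbb R)$ and $0\le\omega_m\uparrow1$. Then use monotone convergence. ∎

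Suppose that $S$ is separated on some time interval. There, the same argument shows that $w-w_D\in L^2(V)$, that $u-u_D\in H^1(V)$, and that for a.e. $t$
$$
\int_\Omega c(u)(w-f(u))\varphi+A(u)\nabla w\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in V.\tag{19}
$$
In particular, $u$ solves (11) on that interval for all small $\varepsilon$.

## 4. Proof of Theorem 2

Existence follows from Theorem 1. Let $S$ be any weak solution. Take $J=[\pi(s_-),\pi(s_+)]$ and an admissible $g$ that vanishes only on $J$. Then $G(S_{\rm in})=0$, so (17) gives $G(S)=0$ and $D_g=0$. The first identity says that $s_-\le S\le s_+$. The second then gives $(w-\pi(S))g(w)=0$, so $w\in J$.

For $\phi\in V\cap L^\infty$, test (19) with $w\phi^2$. Since $w$ is bounded and $S$ is separated, Young's inequality gives the Caccioppoli inequality
$$
\|\phi\nabla w\|_2\le C\|\phi\|_{H^1}.\tag{20}
$$

Now take two solutions and put $\omega=w_1-w_2\in L^2(0,T;V)\cap L^\infty(Q)$. As $f$ is increasing, $\partial_t|u_1-u_2|\le|\omega|$. Hence
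$$
|u_1-u_2|(t)\le\phi(t):=|u_1(0)-u_2(0)|+\int_0^t|\omega|\,dt',
$$
and $\phi(t)\in V\cap L^\infty$.

Subtract the two equations (19) and test with $\omega$. The functions $c,f,A$ are Lipschitz on the relevant compact interval. Using (20) for $w_2$, we obtain
$$
\|\omega(t)\|_{H^1}\le C\big(\|\phi\|_2+\|\phi\nabla w_2\|_2\big)\le C\|\phi(t)\|_{H^1}\le C\|u_1(0)-u_2(0)\|_{H^1}+C\int_0^t\|\omega\|_{H^1}\,dt'.
$$
Gronwall's lemma bounds $\omega$, hence $\phi$ and $S_1-S_2$. This proves the estimate and uniqueness. ∎

## 5. Proof of Theorem 3

Since $\nu_i>1$, $\pi$ maps $(0,1)$ onto $\mathbb R$. Put
$$
y=\pi^{-1}(w),\qquad \rho_i=1/d_i(S),\qquad z_i=1/d_i(y).
$$
Thus $y$ is the saturation that would be in equilibrium with the pressure $w$. We shall use the Sobolev inequality
$$
\|Z\|_{n/(n-1)}\le C\|\nabla Z\|_1\quad\text{for }Z\in W^{1,1}(\Omega)\text{ with }Z|_{\Gamma_D}=0,\tag{21}
$$
where the left side is $\|Z\|_\infty$ if $n=1$.

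**Step 1. Moments propagate.** Suppose that $p_0,p_1$ satisfy (8) and that $\rho_i(t_1)^{p_i}\in L^1$ for $i=0,1$. Choose a nondecreasing $\psi\in C^1(0,1)$ that vanishes on $\pi^{-1}(J)$, equals $-s^{-p_0-1}$ near $0$, and equals $(1-s)^{-p_1-1}$ near $1$.

The function $g=\psi\circ\pi^{-1}$ is admissible, and $1+G\asymp d_0^{-p_0}+d_1^{-p_1}$. By (17), both moments are bounded on $[t_1,T]$, and $D_g(t)<\infty$ for a.e. $t>t_1$. In particular, taking $t_1=0$, we have $0<S<1$ a.e.

**Step 2. One moment improves.** Put
$$
\varkappa=\min_{i=0,1}\min\Big\{\frac{\nu_i}2,\ \frac{p_i}n-\frac{\mu_i-\nu_i}2\Big\}>0.
$$
*Claim: if $i$ minimizes $p_i/\nu_i$, then $\rho_i(t)^{p_i+\varkappa/2}\in L^1$ for a.e. $t>t_1$.*

By symmetry take $i=0$. In this step, write $p,\mu,\nu,\rho,z$ for the quantities with index $0$.

For large dyadic $L$, choose a nonincreasing $\zeta_L\in C^1(\mathbb R)$ such that $Z=\zeta_L(w)$ equals $1$ where $z\ge2L$ and $0$ where $z\le L$. We can arrange $|\zeta_L'|\lesssim L^{1-\nu}$. Note that $-\zeta_L$ is admissible.

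Fix $t>t_1$ such that $D_g(t)<\infty$, (16) holds, and the conclusions of Lemma 7 on $\chi_j(u)Z$ hold for all $j$ and $L$. Almost every $t$ qualifies. Constants below may depend on $t$ but not on $L$.

*(a) Consequences of finite dissipation.* Write $\nabla Z$ for $\zeta_L'(w)\nabla w$. Where $L\le z\le2L$ we have $g'(w)\asymp L^{p+2-\nu}$. Therefore
$$
\int_\Omega a(S)|\nabla Z|^2\lesssim L^{-p-\nu}.\tag{22}
$$
Let $e=(\pi(y)-\pi(S))(\psi(y)-\psi(S))/\tau(S)$, which lies in $L^1(\Omega)$. For either $i$, suppose that $M=\max(\rho_i,z_i)$ is large and $\rho_i/z_i\notin(\frac12,2)$. Then the interval between $S$ and $y$ contains $\{1/M\le d_i\le2/M\}$, and so
$$
e\gtrsim M^{p_i+\nu_i}/\tau(S)\gtrsim M^{p_i+\nu_i}.\tag{23}
$$

*(b) The $L^1$ norm of $\nabla Z$.* The set $U=\{L/2<\rho<4L\}$ has measure $\lesssim L^{-p}$, and $1/a(S)\lesssim L^\mu$ on it. By (22) and Cauchy–Schwarz,
$$
\int_U|\nabla Z|\lesssim L^{-p+(\mu-\nu)/2}\le L^{-p(1-1/n)-\varkappa}.\tag{24}
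$$
Outside $U$, the field $\nabla Z$ vanishes except on $B=\{L\le z\le2L\}\setminus U$. By (23), $|B|\lesssim L^{-p-\nu}$. Set
$$
q=\min_i\frac{p_i+\nu_i+\theta_i}{\mu_i},
$$
so that $q\ge1$ by (8). On $B$ we have $a(S)^{-q}\lesssim1+e$. To see this, apply (23) with $i=0$ where $S$ is near $0$, and with $i=1$ where $S$ is near $1$, noting that $z_1\le2$ on $B$.

By Hölder's inequality, $\int_B1/a(S)\lesssim|B|^{1-1/q}$. With (22) this gives
$$
\int_B|\nabla Z|\lesssim L^{-(p+\nu)(1-\frac1{2q})}\le L^{-p(1-1/n)-\nu/2}.\tag{25}
$$
For $n\le2$, the last inequality follows from $q\ge1$. For $n\ge3$, it follows from
$$
\frac1{2q}\le\max_i\frac{\mu_i/2}{p_i+\nu_i}\le\max_i\frac{p_i/n+\nu_i/2}{p_i+\nu_i}=\frac{p/n+\nu/2}{p+\nu}.
$$
Here the second inequality is (8). The equality holds because the fraction is decreasing in $p_i/\nu_i$, which is the reason for our choice of endpoint.

*(c) $Z$ is a Sobolev function.* For large $j$, the function
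$$
Z_j=\chi_j(u)Z+(1-\chi_j(u))1_{\{S<1/2\}}
$$
belongs to $V$. It converges to $Z$ in $L^1$, and
$$
\nabla Z_j=\chi_j(u)\nabla Z+\big(Z-1_{\{S<1/2\}}\big)\nabla\chi_j(u).
$$
Fix $L$ and let $j$ be large. Where the last term is nonzero, either $S$ is near $0$ and $z<2L$, or $S$ is near $1$ and $z>L$. In both cases (23) and $q\ge1$ give $1/a(S)\lesssim e$. The $L^1$ norm of that term is therefore at most
$$
C\|e\|_1^{1/2}\,\|\sqrt{A(u)}\,\nabla\chi_j(u)\|_2,
$$
which tends to zero by (16). So $Z\in W^{1,1}(\Omega)$, its gradient is $\nabla Z$, and it vanishes on $\Gamma_D$.

*(d) Conclusion.* From (21), (24) and (25) we get $|\{z\ge2L\}|\lesssim L^{-p-\varkappa}$. For $n=1$ this set is null when $L$ is large. By (23), $|\{\rho\ge4L,\ z<2L\}|\lesssim L^{-p-\nu}$. Hence $|\{\rho\ge4L\}|\lesssim L^{-p-\varkappa}$, which proves the claim.

**Step 3. All moments are finite.** Increasing an exponent preserves (8) and does not decrease $\varkappa$. We may thus repeat Steps 1 and 2, each time adding the original $\varkappa/2$ to the exponent with the smaller ratio $p_i/\nu_i$. Both exponents then tend to infinity, and each repetition needs an arbitrarily short time. Consequently
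$$
\rho_0,\rho_1\in L^\infty(t_0,T;L^r(\Omega))\qquad\text{for all }t_0>0\text{ and }r<\infty.
$$
By (PL), the same holds for $1/A(u)$, $c(u)$ and $c(u)f(u)^2$.

**Step 4. The pressure is bounded.** Take rational numbers $k'>k>0$ with $J\subset[-k,k]$. Choose an admissible $g$ that vanishes on $[-k,k]$, has $|g|=k'-k$ outside $[-k',k']$, and satisfies $0\le g'\le2$.

For a.e. $t>t_0$, both $1/A(u)$ and $c(u)u_t$ are integrable over $\Omega$. Letting $j\to\infty$ in (18) and using (16), we find that $g(w)\in W^{1,1}(\Omega)$ vanishes on $\Gamma_D$, and that
$$
\int_\Omega A(u)g'(w)|\nabla w|^2=\int_\Omega c(u)(f(u)-w)g(w)\le2\int_{\{|w|>k\}}c(u)f(u)^2 .
$$
For the inequality, note that $(f-w)g(w)\le0$ if $|w|\ge|f|$, while $(f-w)g(w)\le|f||g(w)|\le2f^2$ otherwise.

Let $m(k)=|\{|w(t)|>k\}|$ and $N=\max(n,2)$. By (21), Cauchy–Schwarz, and Step 3 with $r=2N$,
$$
(k'-k)\,m(k')^{1-\frac1N}\le C\Big(\int_{\{|w|>k\}}\frac1A\Big)^{1/2}\Big(\int_{\{|w|>k\}}cf^2\Big)^{1/2}\le C\,m(k)^{1-\frac1{2N}}.
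$$
Here $C$ is independent of $t>t_0$. The exponent on the right exceeds that on the left. The De Giorgi–Stampacchia iteration along $k_j=M(1-2^{-j-1})$ therefore gives $m(M)=0$ for a large integer $M$ independent of $t$. Thus $|w|\le M$ on $\Omega\times(t_0,T)$.

**Step 5. Separation.** Choose $\delta>0$ such that $f\le-M-1$ on $(0,\delta]$ and $f\ge M+1$ on $[\ell-\delta,\ell)$. For a.e. $x$, the function $u(x,\cdot)$ is absolutely continuous and $u_t=w-f(u)$. After time $t_0$ we thus have $u_t\ge1$ a.e. where $u<\delta$, and $u_t\le-1$ a.e. where $u>\ell-\delta$. Hence
$$
\min(u,\ell-u)\ge\min(\delta,t-t_0).
$$
Since $t_0>0$ is arbitrary, separation follows.

**Step 6. Finite entropy is necessary.** By separation, (12) holds on $(t_0,T)$ with the original coefficients and with $\mathcal E(S)$ in place of $E_\varepsilon(u)$. Integrate it over $(t_0,T)$. By (5) and $u\in L^\infty(0,T;H^1)$, every term other than $\int\mathcal E(S(t_0))$ stays bounded as $t_0\downarrow0$. So this term stays bounded too, and Fatou's lemma gives $\mathcal E(S_{\rm in})\in L^1$. The converse is Theorem 1. ∎

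## 6. Proof of Theorem 4

Write $\mu,\theta,\nu$ for the exponents at $0$. Put $r_j(x)=\max(|x|,1/j)$ and $S_{\rm in}^j=r_j^\alpha/4$.

Theorem 2 gives separated solutions $S^j\le\frac12$ with bounded pressures. In particular, $t\mapsto S^j(t)$ is continuous in $L^\infty(\Omega)$. Each $S^j$ solves (11) for small $\varepsilon$, and $\mathcal E(S^j_{\rm in})\le\mathcal E(S_{\rm in})$. By Remark 6, estimate (13) holds uniformly in $j$, and a subsequence converges to a weak solution with datum $S_{\rm in}$.

Write $S=S^j$, and let $t_1\le\min(T,1)$ be the largest time such that
$$
\tfrac13S_{\rm in}^j\le S\le3S_{\rm in}^j\quad\text{on }\Omega\times[0,t_1].
$$
It suffices to bound $t_1$ from below independently of $j$.

Fix $x_0\in\Omega$, and put $r=r_j(x_0)$ and $s=r^\alpha/4$. All balls below are centered at $x_0$, and all constants are independent of $j$ and $x_0$. Take $\varrho=\eta r$, with $\eta=\eta(\alpha)$ so small that $s/2\le S_{\rm in}^j\le2s$ on $B_{2\varrho}\cap\overline\Omega$. On this set, up to time $t_1$,
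$$
a(S)\asymp s^\mu,\qquad \tau(S)\asymp s^\theta,\qquad \pi'(S)\asymp s^{-\nu}.
$$
Define
$$
g(v)=(v-\pi(2s))_+-(\pi(s/2)-v)_+,\qquad W=g(w),\qquad F=g(\pi(S)).
$$
On $\partial\Omega$ we have $w=\pi(S^j_{\rm in})$, so $W=0$ on $B_{2\varrho}\cap\partial\Omega$. Extend $W$ and $F$ by zero to $B_{2\varrho}\setminus\Omega$.

**Step 1. Smallness in $L^2$.** Let $G$ be the primitive of $g\circ\pi$ that vanishes at $s$. On $B_{2\varrho}\cap\Omega$ we have $G(S^j_{\rm in})=0$ and $G(S)\gtrsim s^\nu F^2$. Since $0\le g'\le1$, we also have
$$
S_tW\ge\partial_tG(S)+(W-F)^2/\tau(S).
$$
Test (19) with $\zeta^2W$, where $\zeta\in C_c^1(B_{2\varrho})$. Using $\nabla w\cdot\nabla(\zeta^2W)\ge-W^2|\nabla\zeta|^2$, we obtain
$$
s^\nu\sup_{t\le t_1}\int\zeta^2F^2+\int_0^{t_1}\!\!\int\zeta^2(W-F)^2\lesssim s^\mu\int_0^{t_1}\!\!\int|\nabla\zeta|^2W^2 .
$$
As $s\le1$ and $t_1\le1$, this gives
$$
\int_0^{t_1}\!\!\int\zeta^2(W^2+F^2)\lesssim s^{\mu-\nu}\int_0^{t_1}\!\!\int|\nabla\zeta|^2W^2 .
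$$
Iterate this through $m$ nested balls between $B_{2\varrho}$ and $B_\varrho$. We gain the factor $C_mr^{m(\alpha(\mu-\nu)-2)}$, whose exponent is positive by hypothesis.

To start the iteration, use $|F|\lesssim s^{1-\nu}$, $|W|\le|u_t|+|F|$ and $\|u_t\|_{L^2(Q)}\le C$. Since $m$ is arbitrary, for every $N$ we get
$$
\|W\|_{L^2(B_\varrho\times(0,t_1))}+\|F\|_{L^{n+1}(B_\varrho\times(0,t_1))}\le C_Nr^N.\tag{26}
$$
For $F$ we have interpolated between its $L^2$ and $L^\infty$ bounds.

**Step 2. Smallness in $L^\infty$.** Extend $a(S)$ by $s^\mu$ outside $\Omega$. Test (19) with $\pm\zeta\min(W_\pm/\delta,1)$, where $0\le\zeta\in C_c^1(B_\varrho)$, and let $\delta\downarrow0$. This gives
$$
-\operatorname{div}\big(s^{-\mu}a(S)\nabla W_\pm\big)\le Cs^{-\mu-\theta}|F|\quad\text{in }B_\varrho .
$$
We use the local boundedness theorem [5, Theorem 8.17]. It states that if $v\in H^1(B_\varrho)$ is nonnegative and $-\operatorname{div}(k\nabla v)\le H$, with $k$ measurable and $k\asymp1$, then
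$$
\sup_{B_{\varrho/2}}v\lesssim\varrho^{-n/2}\|v\|_{L^2(B_\varrho)}+\varrho^{2-\frac n{n+1}}\|H\|_{L^{n+1}(B_\varrho)}.
$$
Together with (26) for large $N$, it yields
$$
\|W\|_{L^2(0,t_1;L^\infty(B_{\varrho/2}))}\lesssim s^{1+\theta}.
$$

**Step 3. Conclusion.** From $u_t=w-\pi(S)$ and the monotonicity of $\pi$,
$$
\partial_t\operatorname{dist}\big(u,[\beta(s/2),\beta(2s)]\big)\le|W|.
$$
Since $\tau\asymp s^\theta$, it follows that
$$
\operatorname{dist}\big(S,[s/2,2s]\big)\le C_*s\sqrt t\quad\text{on }B_{\varrho/2}\cap\Omega\text{ for }t\le t_1 .
$$
Put $t_*=\min(T,1,(20C_*)^{-2})$, and suppose that $t_1<t_*$. Then $0.45s\le S\le2.05s$ on this ball up to time $t_1$. By continuity of $S^j_{\rm in}$, we get $0.4S^j_{\rm in}\le S\le2.5S^j_{\rm in}$ near $x_0$.

As $x_0$ is arbitrary, this bound holds a.e. in $\Omega$. Since $S$ is continuous in time with values in $L^\infty$, it contradicts the maximality of $t_1$. Hence $t_1\ge t_*$. ∎

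## 7. Proof of Corollary 5

Under (2) we have $\pi'\lesssim\tau/a$. Hence $Af'$ is bounded, and (3) gives $\mathcal E(S_{\rm in})\in L^1$. The endpoint exponents are
$$
(\mu_0,\theta_0,\nu_0)=(\mu,\mu-\gamma,\beta_1),\qquad(\mu_1,\theta_1,\nu_1)=(\lambda,0,\beta_2).
$$
We put $p_0=\gamma-2$ and $p_1=\lambda-2$.

**(a)** Theorem 1 gives a weak solution with $d_i(S)^{-p_i}\in L^\infty(0,T;L^1)$. In particular $0<S<1$ a.e. Put $\xi=\nabla w-f'(u)\nabla u$. Then $\sqrt{A(u)}\,\xi\in L^2(Q)$, and (6) becomes
$$
\nabla(\chi(u)u_t)=\chi(u)\xi+u_t\nabla\chi(u).\tag{27}
$$
The function $A$ is Lipschitz, because $A'=(a'/\tau)\circ b$ and $\gamma,\lambda>1$. In (27) take $\chi=\Lambda_j\circ A$, where $\Lambda_j\in C^1$ vanishes near $0$, $0\le\Lambda_j'\le1$, and $\Lambda_j'\to1$ on $(0,\infty)$. Dominated convergence gives
$$
\nabla(a(S)u_t)-u_t\nabla a(S)=a(S)\xi\in L^2(Q).
$$
The left side is the usual product of the $H^1$ function $a(S)$ with the distribution $\nabla\partial_t\beta(S)$. Thus $a(S)\nabla\partial_t\beta(S)\in L^2(Q)$. With $\nabla S=\nabla u/\tau(S)$, equation (7) is exactly the weak formulation of [8].

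Now assume (4), and let $e_i=\nu_i-\theta_i-2$, which is positive. By (5), $\max(\rho_i,2)^{e_i/2}\in L^2(0,T;H^1)$, where $\rho_i=1/d_i(S)$. The Gagliardo–Nirenberg inequality gives $\rho_i\in L^{e_i+2p_i/n}(Q)$, and (4) implies $e_i+2p_i/n>\mu_i$. So $1/a(S)\in L^q(Q)$ for some $q>1$. Hence $\xi\in L^m(Q)$ with $m=2q/(q+1)>1$.

Since $\sqrt{\pi'}$ is nonintegrable at both ends, we may use (15) with $\kappa=\sqrt{cf'}$. Then $u_t\nabla\chi_j(u)\to0$ in $L^1(Q)$ by (5), and (27) gives $\nabla u_t=\xi\in L^m(Q)$.

**(b)** Here $\pi$ maps onto $\mathbb R$, so Theorem 2 applies.

**(c)** With the exponents above, (8) is exactly (9) together with $\beta_1,\beta_2\ge2$. So Theorem 3 applies.

It remains to check that (4) implies (9). For $n\le2$, (4) gives $\mu-\beta_1<\gamma-2$ and $\lambda-\beta_2<\lambda-2$. For $n=3$, (4) and $\gamma<\mu$ give $\beta_1>(\gamma+10)/3$. Hence $\mu-\beta_1<\frac23(\gamma-5)$. Likewise $\lambda-\beta_2<\frac23(\lambda-5)$. In each case (9) follows.

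**(d)** If $\gamma-2<\frac n2(\mu-\beta_1)$, choose $\alpha$ with
$$
\frac2{\mu-\beta_1}<\alpha<\frac n{\gamma-2}.
$$
Then $S_{\rm in}=|x|^\alpha/4$ lies in $H^1(\Omega)$ and satisfies (3). Theorem 4 gives a solution whose essential infimum is zero for $0<t<t_*$. If the second inequality is reversed, apply Theorem 4 to the equation satisfied by $1-S$. ∎
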